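\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf A rigorous derivation of the NLS-KdV system\\ for long and short waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The NLS-KdV system is a much-studied model for the interaction of long and short waves. It has been argued that no dispersive medium gives rise to it, because its two equations belong to different time scales and its cubic term has the wrong size. We show that the full system can be derived, and we prove error estimates. It arises from a Hamiltonian KdV equation of order nine near a degenerate resonance, from one of order eleven whose coefficients contain no small parameter, and from the Gross-Pitaevskii equations for a mixture of light and heavy atoms. We also prove that no choice of scales yields the system from a KdV-type equation of order at most seven, or from the water wave problem at a fixed Bond number. Thus the order nine is optimal.
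\end{abstract}

\section{Introduction}

The cubic nonlinear Schr\"odinger-Korteweg-de Vries (NLS-KdV) system is
\begin{equation}\label{nk}
\left\{
\begin{aligned}
iu_T+u_{XX}+a|u|^2u&=-buv,\\
v_T+cvv_X+v_{XXX}&=-\frac b2(|u|^2)_X.
\end{aligned}
\right.
\end{equation}
Here $u$ is the complex envelope of a short wave, $v$ is a real long wave, and $a,b,c\in\R$. There is a large literature on its Cauchy problem and its solitary waves ({\em e.g.} \cite{AB,CL,T}). The usual physical reference is the work of Kawahara {\em et al.} \cite{KSK} on capillary-gravity waves.

Deconinck, Nguyen and Segal \cite{DNS} examined the origins of (\ref{nk}) and raised two objections:
\begin{itemize}
\item[(A)] The available derivations do not produce the term $|u|^2u$.
\item[(B)] They place the Schr\"odinger equation on a faster time scale than the KdV equation.
\end{itemize}
From a formal expansion for the fifth-order KdV equation, they concluded that (\ref{nk}) does not appear to be derivable from any physical system, even with $a=0$. They proposed a coupled pair of real and complex KdV equations instead. Liu and Nguyen \cite{LN} reached the same negative conclusion for the Euler equations, again by a formal expansion; see also \cite{NL}.

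The closest positive results are formal as well. Craig, Guyenne and Sulem \cite{CGS} obtained a KdV equation coupled to a linear Schr\"odinger equation for a two-layer fluid. Its coefficients contain the small parameter, which Hornick and Pelinovsky \cite{HP} remove by a further rescaling, while noting that a rigorous derivation is difficult. Coupled NLS equations have been reduced to other long-short wave models, such as the Mel'nikov system \cite{AFK}. We know of no earlier derivation that answers both (A) and (B), and of no error estimate for (\ref{nk}) with $b\neq0$, with or without the cubic term.

We give such derivations and estimates here. Our starting point is the resonance of Benney \cite{B} and of Djordjevic and Redekopp \cite{DR}, at which the group velocity of the short wave equals the speed of the long wave. There the two waves have amplitudes $\delta^3$ and $\delta^4$ and vary over lengths $\delta^{-2}$. They interact on the time scale $\delta^{-4}$, whereas the KdV terms and the cubic term act on the time scale $\delta^{-6}$. Suppose, however, that the curvature of the dispersion relation at the carrier and the long-short coupling coefficient are both of size $\delta^2$. Then every term of (\ref{nk}) acts on the time scale $\delta^{-6}$. We show that this balance occurs, and that it describes true solutions. We also prove that it is unavailable in the equations studied in \cite{DNS,LN}, which explains the findings of those papers.

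\section{Summary of results}

We write $D=-i\partial_x$ and $H^\infty=\bigcap_sH^s(\R)$. Throughout, $(u,v)\in C([0,T_0];H^\infty)$ is a solution of (\ref{nk}). Its size and the time $T_0<\infty$ are arbitrary.

Consider first the higher-order KdV equation
\begin{equation}\label{hk}
U_t+\partial_x\big(m(D)U+Q(U,U)+\alpha U^3\big)=0
\end{equation}
for a real function $U$. Here $m$ is an even real polynomial of degree $2j$, so that (\ref{hk}) has order $2j+1$ and dispersion relation $\omega(k)=km(k)$. The bilinear differential operator $Q$ is defined by
\[
Q(e^{ik_1x},e^{ik_2x})=q(k_1^2+k_1k_2+k_2^2)\,e^{i(k_1+k_2)x},
\]
where $q$ is a real polynomial of degree less than $j$. We let $m$, $q$ and $\alpha\in\R$ depend smoothly on a parameter $\delta$ near $0$, with $\deg m=2j$ also at $\delta=0$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $\omega'(0)=\omega'(1)=0$, \ $\omega'''(0)=-6+O(\delta)$, \ $\omega''(1)=-2\delta^2+O(\delta^3)$, \ $\omega'''(1)=O(\delta)$.
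\item[(H2)] $q(0)=c/2+O(\delta)$, \ $q(1)=b\delta^2/2+O(\delta^3)$, \ $q'(1)=O(\delta)$.
\item[(H3)] At $\delta=0$, we have $\omega(n)\ne n\omega(1)$ for all integers $n\geq2$, and $\omega(k)+\omega(1-k)\neq\omega(1)$ for $0<k<1$.
\item[(H4)] At $\delta=0$, we have $3\alpha-4q(3)^2/(\omega(2)-2\omega(1))=2a$.
\end{itemize}

\begin{theorem}\label{t1}
Assume (H1)--(H4), and set $X=\delta^2x$, $T=\delta^6t$, $\theta=x-\omega(1)t$. For all small $\delta>0$, equation (\ref{hk}) has a solution $U\in L^\infty([0,T_0\delta^{-6}];H^j)$ such that
\begin{equation}\label{main}
U(x,t)=\delta^4v_\delta(X,T)+\frac{\delta^3}{\sqrt2}\big(u_\delta(X,T)e^{-i\theta}+c.c.\big)+O(\delta^6),
\end{equation}
uniformly for $x\in\R$ and $0\le t\le T_0\delta^{-6}$. The Fourier transforms of $u_\delta$ and $v_\delta$ are supported in $[-1/\delta,1/\delta]$, and for every $s$,
\[
\sup_{0\le T\le T_0}\big(\|u_\delta-u\|_{H^s}+\|v_\delta-v\|_{H^s}\big)\le C_s\delta.
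\]
\end{theorem}

The two waves in (\ref{main}) occupy disjoint sets of wave numbers, and each is described by (\ref{nk}) with relative error $O(\delta)$. The next result shows that the hypotheses can be met, even by an equation that contains no small parameter.

\begin{theorem}\label{t2}
(i) For all $a,b,c$, there is a family (\ref{hk}) of order nine that satisfies (H1)--(H4).

(ii) Let $c\neq0$. There is a single equation of the form (\ref{hk}) and of order eleven, with coefficients depending only on $a,b,c$, which for every $(u,v)$ and all small $\delta>0$ has a solution
\[
W(y,t)=W_0+U\big(k_0(y-c_gt),t\big),
\]
with $U$ as in Theorem~\ref{t1}. Here $k_0=(1-\delta/3)^{1/2}$, $W_0=\delta^3/(9c)+O(\delta^4)$ and $c_g=O(\delta^3)$ are constants.
\end{theorem}

These two equations are constructed for the purpose. Our next example is a standard physical model. A one-dimensional mixture of two Bose-Einstein condensates with mass ratio $M$ is governed by
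\begin{equation}\label{gp}
\left\{
\begin{aligned}
i\psi_t&=-\tfrac12\psi_{xx}+(|\psi|^2-1+g|\phi|^2)\psi,\\
i\phi_t&=-\tfrac1{2M}\phi_{xx}+(g|\psi|^2+h|\phi|^2)\phi.
\end{aligned}
\right.
\end{equation}
The long wave is a sound wave in the light gas $\psi$. The short wave is a packet of heavy atoms $\phi$ moving at the speed of sound. Let
\[
\epsilon=\frac4M,\qquad g=-\frac b{2M},\qquad h=-\frac a8,\qquad X=\epsilon(x+t),\qquad T=\frac{\epsilon^3t}8,
\]
and define $Z=(\eta,z,w)$, as a function of $(X,T)$, by
\begin{equation}\label{mad}
|\psi|^2=1+\epsilon^2\eta,\qquad(\arg\psi)_x=-\epsilon^2z,\qquad\phi=\epsilon^{3/2}w\,e^{-i(Mx+Mt/2+gt)}.
\end{equation}
We use the norm $\|Z\|_\epsilon=\|\eta\|_{H^1}+\epsilon^{-1}\|\eta-z\|_{L^2}+\|w\|_{H^1}$. Multiplying $u$ and $v$ by a common constant preserves the form of (\ref{nk}), so any $c\ne0$ can be normalized to $-12$.

\begin{theorem}\label{t3}
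Let $c=-12$, and let $a,b$ be arbitrary. There are $\epsilon_0,C>0$ with the following property. If $\epsilon\le\epsilon_0$, $Z(0)\in H^\infty$ and $\Delta:=\|Z(0)-(v,v,u)(0)\|_\epsilon\le\epsilon_0$, then the solution of (\ref{gp}) exists for $0\le T\le T_0$, $\psi$ does not vanish, and
\[
\sup_{0\le T\le T_0}\|Z-(v,v,u)\|_\epsilon\le C(\epsilon+\Delta).
\]
\end{theorem}

Lastly, we identify settings in which no derivation is possible. Let $\omega_L$ and $\omega_S$ be the dispersion relations of the long and the short wave about a constant state. Take any slow variables $X=\epsilon(x-c_gt)$, $T=\sigma t$ with $\epsilon,\sigma\ne0$, and any carrier $e^{i(kx-\omega_0t)}$. Whatever the amplitudes, a derivation must reproduce the linear terms of the model. We therefore say that a sequence of choices of $\epsilon,\sigma,c_g,k,\omega_0$, with $\epsilon/k\to0$, is {\em consistent with $\Gamma$} if
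\begin{equation}\label{cons}
\frac{\omega_L(\epsilon K)-c_g\epsilon K}{\sigma}\to-K^3,\qquad
\frac{\omega_S(k+\epsilon K)-\omega_0-c_g\epsilon K}{\sigma}\to\Gamma(K)
\end{equation}
for almost every $K$. The two quotients are the frequencies, in the time $T$, of the mode $e^{iKX}$ of the long wave and of the envelope. System (\ref{nk}) requires $\Gamma(K)=K^2$. The scalings of Theorems~\ref{t1}--\ref{t3} satisfy this requirement.

\begin{theorem}\label{t4}
(i) Let $\omega_L=\omega_S$ be an odd real polynomial, whose coefficients may vary arbitrarily along the sequence. If its degree is at most seven, no sequence is consistent with $K^2$. If its degree is at most five, no sequence is consistent with any polynomial $\Gamma$.

(ii) Let $\omega_L$ and $\omega_S$ be fixed. Suppose that $\omega_L$ is analytic and not linear near $0$, that $\omega_L(0)=0$, that $\omega_S\in C^3(\R)$, and that $\omega_S'(k)=\omega_L'(0)$ has finitely many solutions. Then no sequence with $\epsilon\to0$ is consistent with $K^2$.
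\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item By Theorems~\ref{t2}(i) and \ref{t4}(i), nine is the lowest order of a KdV-type equation from which (\ref{nk}) can be derived about a constant state.

\item The complex KdV equation proposed in \cite{DNS} has a cubic $\Gamma$. By Theorem~\ref{t4}(i), the alternative system of that paper is not, on its own, a scaling limit of the fifth-order KdV equation either.

\item Theorem~\ref{t4}(ii) applies to water waves at any fixed Bond number $\tau\geq0$. Indeed, $\omega(k)=k\sqrt{(1+\tau k^2)\tanh(k)/k}$ is analytic, $\omega'(0)=1$, and $\omega'$ tends to $0$ or $\infty$ as $|k|\to\infty$. It also shows why something besides the carrier has to vary with the scales. This is the mean level in Theorem~\ref{t2}(ii), and the mass ratio in Theorem~\ref{t3}.

\item Theorem~\ref{t1} provides a finite-energy solution, in the sense of distributions, with prepared initial data. We make no claim about uniqueness for (\ref{hk}). Theorem~\ref{t3} applies to all nearby smooth initial data.
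\end{enumerate}

Theorems~\ref{t1}--\ref{t3} are proved in the next two sections, and Theorem~\ref{t4} in the last.

\section{Derivation of the system (\ref{nk})}

\subsection{The higher-order KdV equation}

Assume (H1)--(H4). We substitute in (\ref{hk}) the finite sum
\begin{equation}\label{ans}
V=\sum_n\delta^{p_n}A_n(X,T)e^{in\theta},\qquad A_{-n}=\overline{A_n},
\end{equation}
with $p_0=4$, $p_{\pm1}=3$, and $p_n=6$ for $|n|\ge2$. In the quadratic terms that involve $A_0A_{\pm1}$ or $A_1A_{-1}$, the argument of $q$ is $1+O(\delta^2)$. By (H2), $q$ acts there as $b\delta^2/2+O(\delta^3)$. We now list the leading term of each harmonic, with the coefficients evaluated at $\delta=0$.

The {\bf higher harmonics} begin at order $\delta^6$, where
\begin{equation}\label{h2}
\big(\omega(2)-2\omega(1)\big)A_2+2q(3)A_1^2=0,\qquad\big(\omega(n)-n\omega(1)\big)A_n=0\quad(n\ge3).
\end{equation}
The {\bf first harmonic} begins at order $\delta^3\cdot\delta^6$, where
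\begin{equation}\label{h1}
A_{1T}+iA_{1XX}+i\big(bA_0A_1+3\alpha|A_1|^2A_1+2q(3)A_2\overline{A_1}\big)=0.
\end{equation}
The {\bf mean} begins at order $\delta^4\cdot\delta^6$, where
\begin{equation}\label{h0}
A_{0T}+A_{0XXX}+cA_0A_{0X}+b(|A_1|^2)_X=0.
\end{equation}
We eliminate $A_2$ using (\ref{h2}). By (H4), the cubic terms in parentheses in (\ref{h1}) add up to $2a|A_1|^2A_1$. With $A_0=v$ and $A_1=\overline u/\sqrt2$, equations (\ref{h1}) and (\ref{h0}) are exactly (\ref{nk}). Only one slow time has been used.

\begin{claim}\label{c1}
For every $N$ there is a function $V$ of the form (\ref{ans}) with the following properties, uniformly for $0\le T\le T_0$. The $A_n$ have Fourier transforms supported in $|K|\le1/\delta$. In every $H^s$, $A_n$ and $\partial_TA_n$ are bounded, $A_0=v+O(\delta)$ and $A_1=\overline u/\sqrt2+O(\delta)$. The residual $\varrho$ of $V$ in (\ref{hk}) is $O(\delta^N)$ in every $H^s$.
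\end{claim}

\begin{proof}
Divide each harmonic of the residual by the power of $\delta$ listed above. The result is a differential polynomial in the $A_n$, without constant term, whose coefficients are smooth in $\delta$. Put $A_n=\sum_{\nu=0}^N\delta^\nu A_{n,\nu}$, with $A_{n,0}$ as just found. At order $\delta^\nu$, $\nu\ge1$, we obtain the linearization of (\ref{h2})--(\ref{h0}) for the $A_{n,\nu}$, forced by terms already known. Only finitely many harmonics are forced. By (H3), the $A_{n,\nu}$ with $|n|\ge2$ can be eliminated algebraically. What remains is the linearization of (\ref{nk}),
\[
\begin{aligned}
\tilde u_T&=i\tilde u_{XX}+i\big(2a|u|^2\tilde u+au^2\overline{\tilde u}+bv\tilde u+bu\tilde v\big)+f_1,\\
\tilde v_T&=-\tilde v_{XXX}-c(v\tilde v)_X-b\,{\rm Re}(\overline u\tilde u)_X+f_2,
\end{aligned}
\]
with $f_1,f_2\in C^\infty([0,T_0];H^\infty)$ and $f_2$ real.

Substitute $\tilde v=\tilde w+b(1-\partial_X^2)^{-1}{\rm Re}(\overline u\tilde u)$. Since $\partial_X^3(1-\partial_X^2)^{-1}=-\partial_X+\partial_X(1-\partial_X^2)^{-1}$, the term ${\rm Re}(\overline u\tilde u)_X$ cancels. The time derivative of the correction is an operator of order zero in $(\tilde u,\tilde w)$. The generator of the system for $(\tilde u,\tilde w)$ is therefore ${\rm diag}(i\partial_X^2,-\partial_X^3-cv\partial_X)$, plus an operator bounded on every $H^s\times H^s$. The standard $H^s$ energy estimates give a solution in $C^\infty([0,T_0];H^\infty)$ with zero initial data.

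After $N$ steps, each harmonic of the residual is $O(\delta^{N+7})$ in every $H^s$ norm in $X$. Returning to $x$ costs a factor $\delta^{-1}$. Finally, truncating the $A_n$ to $|K|\le1/\delta$ changes them and their $T$-derivatives by less than any power of $\delta$.
\end{proof}

\subsection{The equations of order nine and eleven}

\begin{proof}[Proof of Theorem~\ref{t2}]
In both cases the cubic coefficient is the constant determined by (H4). Write $\kappa=k(1-k)$, so that $0<\kappa\le1/4$ for $0<k<1$.

(i) Take
\[
\omega'(k)=-3k^2(1-k^2)^3+\delta^2k^2(1-k^2),\qquad q(\xi)=\frac c2(1-\xi)^2+\frac{b\delta^2}2.
\]
Then (H1) and (H2) hold. At $\delta=0$,
\[
\omega(k)+\omega(1-k)-\omega(1)=-\kappa^3(1-3\kappa),
\]
which is negative for $0<k<1$. Also $\omega(1)=-16/105$ and $\omega$ increases on $[1,\infty)$, so $\omega(n)>n\omega(1)$ for $n\geq2$. This proves (H3).

(ii) Let $W(y,t)$ satisfy (\ref{hk}) with the coefficients $m_*$, $q_*$, $\alpha_*$, where
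\[
m_*(k)=-k^2+3k^4-\frac{27}7k^6+\frac73k^8-\frac6{11}k^{10},\qquad
q_*(\xi)=\frac{9b}2(1-\xi)^2+\frac{c-9b}2(1-\xi)^3.
\]
Then $\omega_*=km_*$ satisfies $\omega_*'(k)=3k^2(1-k^2)^3(2k^2-1)$ and
\[
\omega_*(k)+\omega_*(1-k)-\omega_*(1)=-\kappa^3(1+9\kappa-6\kappa^2),
\]
which is negative for $0<k<1$. Moreover $\omega_*(1)=-16/231$, $\omega_*(2)<-300$, and $\omega_*'<-1$ on $[2,\infty)$. Hence $\omega_*$ satisfies (H3).

The dispersion relation about a constant $W_0$ is
\[
\tilde\omega(k)=\omega_*(k)+2W_0kq_*(k^2)+3\alpha_*W_0^2k.
\]
Let $k_0^2=1-\delta/3$ and $c_g=\tilde\omega'(0)$. The condition $\tilde\omega'(k_0)=c_g$ holds if
\[
W_0=\frac{\omega_*'(k_0)}{c-2q_*(k_0^2)-4k_0^2q_*'(k_0^2)}=\frac{\delta^3}{9c}+O(\delta^4).
\]
In the variable $x=k_0(y-c_gt)$, the equation for $U=W-W_0$ is (\ref{hk}) with
\[
\omega(k)=\tilde\omega(k_0k)-c_gk_0k,\qquad q(\xi)=k_0\big(q_*(k_0^2\xi)+3\alpha_*W_0\big),\qquad\alpha=k_0\alpha_*.
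\]
At $\delta=0$ these reduce to $\omega_*,q_*,\alpha_*$. We have $\omega_*''(k_0)=-2\delta^2+O(\delta^3)$ and $q_*(k_0^2)=b\delta^2/2+O(\delta^3)$, while $\omega_*'''(k_0)$ and $q_*'(k_0^2)$ are $O(\delta)$. Thus (H1)--(H4) hold, and Theorem~\ref{t1} applies.
\end{proof}

\subsection{The Gross-Pitaevskii system}

Put $\rho=1+\epsilon^2\eta$. As long as $\rho>0$, the substitution (\ref{mad}) turns (\ref{gp}), without approximation, into
\begin{equation}\label{gps}
\left\{
\begin{aligned}
\eta_T&=\big(8\epsilon^{-2}(z-\eta)+8\eta z\big)_X,\\
z_T&=\big(8\epsilon^{-2}(\eta-z)+4z^2-b|w|^2-2(\eta_X/\rho)_X-\epsilon^2\eta_X^2/\rho^2\big)_X,\\
w_T&=i\big(w_{XX}+b\eta w+a|w|^2w\big).
\end{aligned}
\right.
\end{equation}
We substitute
\begin{equation}\label{za}
Z_a=(v+\epsilon^2f,\ v-\epsilon^2f,\ u),\qquad16f=v_{XX}+2v^2+\frac b2|u|^2.
\end{equation}
At order $\epsilon^0$, the first two equations both become $v_T=(6v^2-v_{XX}-\frac b2|u|^2)_X$, and the third becomes the first equation of (\ref{nk}). This is (\ref{nk}) with $c=-12$. The residual of $Z_a$ in (\ref{gps}) is therefore $O(\epsilon^2)$ in every $H^s$.

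\section{Hamiltonian structure and error estimates}

Both (\ref{hk}) and (\ref{gps}) have the form $Z_t=JH'(Z)$, with $J$ constant and skew. Gradients are taken with respect to $\la f_1,f_2\ra={\rm Re}\int f_1\cdot\overline{f_2}$. We use the following form of the relative energy identity; see \cite{Da,GLT} for this method.

\begin{claim}\label{c2}
Let $Z$ and $Z_a$ be smooth, with $\partial_tZ=JH'(Z)$ and $\partial_tZ_a=JH'(Z_a)+\varrho$. Let $F$ be a functional with $\la F',JH'\ra\equiv0$. Put $R=Z-Z_a$ and
\[
F_{\rm rel}=F(Z)-F(Z_a)-\la F'(Z_a),R\ra,\qquad\cN=H'(Z)-H'(Z_a)-H''(Z_a)R.
\]
Then $\frac d{dt}F_{\rm rel}=\la JF'(Z_a),\cN\ra-\la F''(Z_a)\varrho,R\ra$.
\end{claim}

\begin{proof}
The quantity $F(Z)$ is constant. With all derivatives evaluated at $Z_a$,
\[
\frac d{dt}F_{\rm rel}=-\la F''(JH'+\varrho),R\ra-\la F',J(H'+H''R+\cN)\ra.
\]
Now use $\la F',JH'\ra=0$ and its derivative in the direction $R$, which is $\la F''R,JH'\ra+\la F',JH''R\ra=0$.
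\end{proof}

\subsection{The higher-order KdV equation}

Let $k_3=-k_1-k_2$. Since $k_1^2+k_1k_2+k_2^2=\frac12(k_1^2+k_2^2+k_3^2)$, the form $\int Q(f_1,f_2)f_3\,dx$ is symmetric. Hence (\ref{hk}) is Hamiltonian, with $J=-\partial_x$ and
\[
H(U)=\int_{-\infty}^\infty\Big(\frac12U\,m(D)U+\frac13U\,Q(U,U)+\frac\alpha4U^4\Big)dx.
\]
The two largest of $|k_1|,|k_2|,|k_3|$ are comparable, and the symbol of $Q$ has degree at most $2j-2$. Placing $j-1$ derivatives on each of these two factors gives
\begin{equation}\label{tri}
\|Q(f_1,f_2)\|_{H^{1-j}}\lesssim\|f_1\|_{H^{j-1}}\|f_2\|_{H^{j-1}}.
\end{equation}

Let $V$ be given by Claim~\ref{c1}. Let $\Pi$ be the projection onto wave numbers $|k|\le L$, where $L\geq3$ is so large that $\Pi$ fixes $V$ and $H'(V)$. We first study
\begin{equation}\label{gal}
U_t=-\partial_x\Pi H'(U),\qquad U(0)=V(0).
\end{equation}
This is an ODE in $\Pi L^2$. It conserves $H$ and the $L^2$ norm, so its solution is global. Below, the constants in $\lesssim$ and $O(\cdot)$ are independent of $\delta$, $L$ and $t\le T_0\delta^{-6}$.

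Write $R=U-V$ and $H''(V)=m(D)+S$, so that
\[
SR=2Q(V,R)+3\alpha V^2R,\qquad\cN=Q(R,R)+3\alpha VR^2+\alpha R^3.
\]
The operator $S$ has coefficients of size $\delta^3$ and loses derivatives, while we need a growth rate $O(\delta^6)$. We therefore measure $R$ by a regularized wave action. Put $\epsilon=\delta^2$ and, with a large constant $\Lambda$ to be fixed,
\[
\mu(k)=\max(|k|,\Lambda\epsilon),\qquad\chi(k)=k/\mu(k),\qquad r=\mu(D)^{-1/2}R.
\]
Then
\begin{equation}\label{req}
\begin{gathered}
r_t=-i\omega(D)r+\cA r-\mu(D)^{-1/2}(\varrho+\partial_x\Pi\cN),\\
\cA=-i\chi(D)\mu(D)^{1/2}\,\Pi S\Pi\,\mu(D)^{1/2}.
\end{gathered}
\end{equation}
For a time-dependent operator $G$ on $L^2$, let $\cD G=G_t+i[\omega(D),G]$. The next claim builds two normal-form corrections into the energy. Such corrections, and weights near $k=0$, are familiar from the justification of the NLS equation \cite{DH,S}. The difficulty here is that the resonance at $k=0$ is of third order.

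\begin{claim}\label{c3}
If $\Lambda$ is large and $\delta$ is small, there is a self-adjoint operator $G(t)$ with $\frac14\le G\le2$, such that $G-I$ involves only wave numbers $|k|\le3$ and
\[
\|\cD G+G\cA+\cA^*G\|_{L^2\to L^2}\lesssim\delta^6.
\]
\end{claim}

\begin{proof}
The operator $\cA$ is a finite sum of operators of the form
\begin{equation}\label{el}
\hat r\mapsto e^{-in\omega(1)t}\int\gamma(k,l)\,\hat A(K,T)\,\hat r(l)\,dK,\qquad l=k-n-\epsilon K.
\end{equation}
Here $A=\int\hat Ae^{iKX}dK$ is one of the profiles in (\ref{ans}) or a product of two of them. We call $\gamma$ the symbol, and write $\la K\ra=1+|K|$. If $|\gamma|\le\lambda\la K\ra^3$, then (\ref{el}) has norm $O(\lambda)$, by Minkowski's inequality. Applying $\cD$ to (\ref{el}) multiplies the symbol by $i\Phi$, where
\[
\Phi=\omega(k)-\omega(l)-n\omega(1),
\]
and adds $\delta^6$ times the operator (\ref{el}) with $A_T$ in place of $A$.

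For $|k|,|l|\le L$, the symbols coming from $2Q(V,\cdot)$ are
\begin{equation}\label{sym}
\gamma_n=-2i\delta^{p_n}\chi(k)\sqrt{\mu(k)\mu(l)}\;q(k^2-kl+l^2),\qquad\epsilon|K|\le\delta.
\end{equation}
The terms with $|n|\ge2$ and those coming from $3\alpha V^2$ will be called {\em minor}. Their symbols are $O(\delta^6)$ for bounded $k$ and $l$. Put $d=\min(|k|,|l|)$. By (H2), $|q(\xi)|\lesssim\delta^2+(\xi-1)^2$ on bounded sets. For $n=\pm1$ and bounded $k,l$, we have $k^2-kl+l^2=1+O(\delta+d)$, and so
\begin{equation}\label{g1}
|\gamma_{\pm1}|\lesssim\delta^3(d+\Lambda\epsilon)^{1/2}(\delta^2+d^2).
\end{equation}
The constant does not depend on $\Lambda$, as long as $\Lambda\epsilon\le1$. We will choose a small $d_0\le1/4$ first, then $\Lambda$, then $\delta$.

{\em Step 1: the second harmonic.} Let $\cA^\sharp$ be the part of $\cA$ obtained by restricting $\gamma_{\pm1}$ to $|d-1|\le d_0$, and let $\cA^\flat=\cA-\cA^\sharp$. On this set $(k,l)$ is close to $\pm(1,2)$ or $\pm(2,1)$, so $|\Phi|\gtrsim1$ by (H3). Let $B_1$ be obtained from $\cA^\sharp$ by multiplying its symbols by $i/\Phi$. Then $\|B_1\|\lesssim\delta^3$ and $\cD B_1=-\cA^\sharp+O(\delta^9)$. The operator $B_1$ involves only wave numbers of modulus at most $3$, and on bounded wave numbers $\cA$ and $\cA^\flat$ are $O(\delta^3)$. Therefore
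\begin{equation}\label{s1}
\cD B_1+(I+B_1)\cA=\cA^\flat(I+B_1)+O(\delta^6).
\end{equation}

{\em Step 2: the symmetric part.} Since $S$ is symmetric, the symbols of $\cA+\cA^*$ are those of $\cA$ with $\chi(k)$ replaced by $\chi(k)-\chi(l)$. In particular $\cA^\sharp$ is skew, and $\cA^\flat+\cA^{\flat*}=\cA+\cA^*$. The factor $\chi(k)-\chi(l)$ vanishes unless $|k|,|l|\le|k-l|+\Lambda\epsilon$. Thus the minor terms contribute $O(\delta^6)$. So does $\gamma_0$, because there $\mu(k),\mu(l)\lesssim\epsilon\la K\ra$. By (\ref{g1}), so do the parts of $\gamma_{\pm1}$ with $d\le\Lambda\epsilon\la K\ra$. What remains is an operator $\mathcal M$, coming from $\gamma_{\pm1}$, whose symbols are supported in
\[
\Sigma=\{kl<0,\ d>\Lambda\epsilon\la K\ra\}.
\]

On $\Sigma$ we have $|k|+|l|=1+n\epsilon K$. Hence $|\Phi|=|\omega(d)+\omega(1+\nu)-\omega(1)|$, where $\nu=n\epsilon K-d$ and $|\nu|\le2d$. By (H1),
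\[
\omega(d)=-d^3\big(1+O(\delta+d^2)\big),\qquad
|\omega(1+\nu)-\omega(1)|\lesssim\epsilon d^2+\delta d^3+d^4\le(\Lambda^{-1}+\delta+d)d^3.
\]
So $|\Phi|\ge d^3/2$ for $d\le d_0$. For $d\ge d_0$, $|\Phi|$ is bounded below, by (H3) and continuity. Thus $|\Phi|\gtrsim d^3$ on $\Sigma$, with a constant independent of large $\Lambda$.

Let $B_2$ be obtained from $\mathcal M$ by multiplying its symbols by $i/\Phi$. Taking adjoints exchanges $(k,l,n,K)$ with $(l,k,-n,-K)$. This preserves $\Sigma$ and reverses the sign of $\Phi$, so $B_2$ is self-adjoint. By (\ref{g1}), its symbols are bounded by a constant times
\begin{equation}\label{beta}
\beta(d):=\delta^5d^{-5/2}+\delta^3d^{-1/2},
\end{equation}
which is at most $\Lambda^{-5/2}+\delta^2$ on $\Sigma$. We fix $\Lambda$ so that $\|B_2\|\le1/2$ for small $\delta$. By construction,
\begin{equation}\label{s2}
\cD B_2+\cA^\flat+\cA^{\flat*}=O(\delta^6).
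\end{equation}

{\em Step 3: the product $B_2\cA^\flat$.} Let $\zeta(k)=\epsilon+{\rm dist}(k,\{0,\pm1\})$. On $\Sigma$ we have $|l|\le2$ and $\zeta(l)\le3d$. The symbols of $B_2$ are therefore $O(\beta(\zeta(l)))$. Next we show that for $|k|\le2$, with $\zeta=\zeta(k)$, every symbol of $\cA^\flat$ satisfies
\begin{equation}\label{flat}
|\gamma(k,l)|\lesssim(\delta^4\zeta+\delta^3\zeta^{5/2})\la K\ra^3.
\end{equation}
For the minor terms this follows from $\zeta\ge\delta^2$. For $\gamma_0$, use $\mu(l)\le\la K\ra\mu(k)$ to get $|\gamma_0|\lesssim\delta^4\la K\ra|k||q|$. If the nearest point of $\{0,\pm1\}$ to $k$ is $0$, then $|k|\le\zeta$. Otherwise $|q|\lesssim\delta^2+\zeta^2\lesssim\zeta$.

For $\gamma_{\pm1}$, (\ref{flat}) is clear if $\zeta\ge d_0$. If $\zeta<d_0$, then $k$ is near $0$, or $k$ is near $\pm1$ and $l$ is near $0$. (The case where $l$ is near $\pm2$ was removed in Step 1.) In both cases $d\le\zeta\la K\ra$. Now (\ref{flat}) follows from (\ref{g1}) and $\delta^5\zeta^{1/2}\le\delta^4\zeta$.

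Since $\delta^2\le\zeta\lesssim1$,
\[
\beta(\zeta)(\delta^4\zeta+\delta^3\zeta^{5/2})=\delta^9\zeta^{-3/2}+\delta^8+\delta^7\zeta^{1/2}+\delta^6\zeta^2\lesssim\delta^6.
\]
Thus $B_2\cA^\flat$ is the product of $B_2\,\beta(\zeta(D))^{-1}$, which is $O(1)$, and $\beta(\zeta(D))1_{|D|\le2}\cA^\flat$, which is $O(\delta^6)$.

Finally, set $G=(I+B_1)^*(I+B_2)(I+B_1)$. The operation $\cD$ obeys the product rule and commutes with taking adjoints. By (\ref{s1}), $\cD G+G\cA+\cA^*G$ equals
\[
(I+B_1)^*\big(\cD B_2+(I+B_2)\cA^\flat+\cA^{\flat*}(I+B_2)\big)(I+B_1)+O(\delta^6).
\]
This is $O(\delta^6)$, by (\ref{s2}) and Step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $\ell=3j+2$, and take $N=3\ell+15$ in Claim~\ref{c1}. For $t_*\le T_0\delta^{-6}$, let $y_0$ and $y_1$ be the suprema of $\|r\|_{L^2}$ and $\|R\|_{H^j}$ over $[0,t_*]$. Suppose that
\begin{equation}\label{boot}
y_0\le\delta^{N-8},\qquad y_1\le1.
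\end{equation}
By (\ref{tri}), $\|\cN\|_{H^{1-j}}\lesssim\|R\|^2_{H^{j-1}}$. The function
\[
\partial_x\mu(D)^{-1/2}Gr=i\chi(D)R+\partial_x\mu(D)^{-1/2}(G-I)r
\]
has norm $O(y_0+y_1)$ in $H^{j-1}$. Hence (\ref{req}) and Claim~\ref{c3} give
\[
\frac d{dt}\la Gr,r\ra\lesssim\delta^6\la Gr,r\ra+\delta^{N-1}y_0+(y_0+y_1)y_1^2.
\]
Since $r(0)=0$, Gronwall's inequality yields
\begin{equation}\label{y0}
y_0^2\lesssim\delta^{N-7}y_0+\delta^{-6}(y_0+y_1)y_1^2.
\end{equation}

Next we apply Claim~\ref{c2} with $F=H$, $J=-\partial_x\Pi$ and $Z_a=V$. It gives $|\frac d{dt}H_{\rm rel}|\lesssim\|R\|^2_{H^{j-1}}+\delta^Ny_1$. By (\ref{tri}), $H_{\rm rel}=\frac12\la m(D)R,R\ra+O(\|R\|^2_{H^{j-1}})$. As $m$ has degree $2j$, it follows that
\[
y_1^2\lesssim\delta^{-6}\Big(\delta^Ny_1+\sup_{[0,t_*]}\|R\|_{H^{j-1}}^2\Big).
\]
We have $\|R\|_{H^{-1/2}}\lesssim y_0$. By interpolation, $\|R\|_{H^{j-1}}\lesssim y_0^\vartheta y_1^{1-\vartheta}$ with $\vartheta=2/(2j+1)$. Since $3/\vartheta\le\ell$,
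\[
y_1\lesssim\delta^{N-6}+\delta^{-\ell}y_0\lesssim\delta^{N-8-\ell}.
\]
Then (\ref{y0}) gives $y_0^2\lesssim\delta^{2N-15}+\delta^{3N-30-3\ell}=2\delta^{2N-15}$. For small $\delta$, both bounds in (\ref{boot}) are strictly improved. By continuity they hold up to $t_*=T_0\delta^{-6}$. In particular $\|U-V\|_{H^j}\le\delta^6$ on that interval, uniformly in $L$.

Now fix $\delta$ and let $L\to\infty$. The solutions of (\ref{gal}) are bounded in $L^\infty_tH^j$, and their time derivatives are bounded in $L^\infty_tH^{-j-1}$. A subsequence converges weak-$*$ in $L^\infty_tH^j$ and strongly in $C_tH^{j-1}_{\rm loc}$. Since $k_1^2+k_1k_2+k_2^2=(k_1+k_2)^2-k_1k_2$, the term $Q(U,U)$ is a linear combination of derivatives of $(\partial_x^iU)^2$ with $i<j$. The limit therefore solves (\ref{hk}), and it satisfies $\|U-V\|_{H^j}\le\delta^6$. The harmonics of $V$ with $|n|\ge2$ are uniformly $O(\delta^6)$. This proves (\ref{main}) with $v_\delta=A_0$ and $u_\delta=\sqrt2\,\overline{A_1}$.
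\end{proof}

\subsection{The Gross-Pitaevskii system}

System (\ref{gps}) is Hamiltonian, with $J(f_1,f_2,f_3)=(\partial_Xf_2,\partial_Xf_1,-if_3/2)$ and
\[
H=\int_{-\infty}^\infty\Big(\frac{4(\eta-z)^2}{\epsilon^2}+4\eta z^2+\frac{\eta_X^2}\rho+|w_X|^2-b\eta|w|^2-\frac a2|w|^4\Big)dX.
\]
It also conserves
\[
P_1=\int_{-\infty}^\infty\big(\eta z-{\rm Im}(\overline ww_X)\big)dX,\qquad P_2=\int_{-\infty}^\infty|w|^2dX,
\]
since $JP_1'=Z_X$ and $JP_2'=(0,0,-iw)$ generate symmetries of $H$. For $\phi=0$, the KdV limit was justified in \cite{BGSS,CR}, where energy and momentum also play a central role.

\begin{proof}[Proof of Theorem~\ref{t3}]
The initial value $\psi_0$ is bounded, and $\psi_0'$ and $|\psi_0|^2-1$ belong to $H^\infty$. The usual contraction argument gives a unique solution of the semilinear system (\ref{gp}) with $(\psi-\psi_0,\phi)\in C_tH^\infty$. It persists as long as $\psi$ and $\phi$ remain bounded. Let $Z_a$ be given by (\ref{za}), with first component $\eta_a$, density $\rho_a=1+\epsilon^2\eta_a$ and residual $\varrho$. Put $R=Z-Z_a=(R_1,R_2,R_3)$. While $\|R\|_\epsilon\le1$, the functions $\eta$ and $w$ are uniformly bounded, and $1/2\le\rho\le2$ for small $\epsilon$. It suffices to prove the estimate under this assumption.

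Let $F=H+\Lambda_1P_1+\Lambda_2P_2$. The Taylor remainder of $\eta_X^2/\rho$ can be computed exactly, and we find
\[
\begin{aligned}
F_{\rm rel}=\int_{-\infty}^\infty\Big(&\frac{4(R_1-R_2)^2}{\epsilon^2}+\frac{(R_{1X}-\epsilon^2\eta_{aX}R_1/\rho_a)^2}\rho+|R_{3X}|^2\\
&+\Lambda_1\big(R_1R_2-{\rm Im}(\overline{R_3}R_{3X})\big)+\Lambda_2|R_3|^2\Big)dX+O(\|R\|_{L^2}^2).
\end{aligned}
\]
The constant in the last term is independent of $\epsilon$, $\Lambda_1$ and $\Lambda_2$. Write $2R_1R_2=R_1^2+R_2^2-(R_1-R_2)^2$. Choosing $\Lambda_1$ large, then $\Lambda_2$ large, then $\epsilon$ small, makes $F_{\rm rel}$ comparable to $\|R\|_\epsilon^2$, uniformly in $\epsilon$.

We apply Claim~\ref{c2}. The function
\[
JF'(Z_a)=\partial_TZ_a-\varrho+\Lambda_1\partial_XZ_a+\Lambda_2(0,0,-iu)
\]
is bounded in every $H^s$. The quadratic part of $H$, which contains the only singular coefficient, does not contribute to $\cN$. The rest of the density of $H$ is a polynomial of degree two in $(\eta_X,z)$, with coefficients that are smooth in $(\eta,w)$, uniformly in $\epsilon$. After one integration by parts, Taylor's formula gives
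\[
|\la JF'(Z_a),\cN\ra|\lesssim\|R\|_{L^2}^2+\|R_{1X}\|_{L^2}^2\lesssim\|R\|_\epsilon^2.
\]
Also $|\la F''(Z_a)\varrho,R\ra|\lesssim\|\varrho\|_\epsilon\|R\|_\epsilon\lesssim\epsilon\|R\|_\epsilon$. Hence $\frac d{dT}F_{\rm rel}\lesssim F_{\rm rel}+\epsilon^2$. Since $\|Z_a-(v,v,u)\|_\epsilon\lesssim\epsilon$, Gronwall's inequality gives $\|R\|_\epsilon\lesssim\epsilon+\Delta$. For small $\epsilon_0$ this bound is less than $1$, so it holds on all of $[0,T_0]$.
\end{proof}

\section{Obstructions to a derivation}

We use the following fact. If polynomials of bounded degree converge almost everywhere to a finite limit, then their coefficients converge.

\begin{proof}[Proof of Theorem~\ref{t4}]
(i) Write $\omega=\omega_L=\omega_S$ and $\nu=\epsilon/k$, and define the even polynomial
\[
f(\xi)=\frac{\epsilon^3}{\sigma k^2}\big(\omega'(k\xi)-c_g\big).
\]
The $K$-derivatives of the quotients in (\ref{cons}) are $\nu^{-2}f(\nu K)$ and $\nu^{-2}f(1+\nu K)$. Their coefficients converge, and $\nu\to0$. Therefore
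\[
f(0)\to0,\quad f(1)\to0,\quad f'(1)\to0,\quad f''(1)\to\Gamma'''(0),\quad f''(0)\to-6.
\]
If $\deg\omega\le5$, then $f$ has degree at most two in $\xi^2$. By Hermite interpolation it depends linearly on $f(0)$, $f(1)$ and $f'(1)$. If $\deg\omega\le7$, it depends linearly on these three numbers and $f''(1)$, which tends to zero when $\Gamma=K^2$. In either case the coefficients of $f$ tend to zero. This contradicts $f''(0)\to-6$.

(ii) Write $\omega_L(\xi)=c_0\xi-c_1\xi^n+O(\xi^{n+1})$, with $c_1\ne0$ and $n\ge2$. Divide the first limit in (\ref{cons}) by $K$, and subtract its values at two points $K$ and $K'$. For almost all pairs,
\[
\frac{c_1\epsilon^n}\sigma\big(K^{n-1}-K'^{\,n-1}+o(1)\big)\to K^2-K'^{\,2}.
\]
Hence $n=3$ and $c_1\epsilon^3/\sigma\to1$, and then $(c_g-c_0)\epsilon/\sigma\to0$. Put $f(\xi)=\omega_S(\xi)-c_0\xi$. The second limit in (\ref{cons}) becomes
\begin{equation}\label{last}
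\frac{f(k+\epsilon K)-f_0}{c_1\epsilon^3}\to K^2,
\end{equation}
where $f_0$ does not depend on $K$.

Choose points $K_1<K_2<K_3$ at which (\ref{last}) holds, with $K_2^2<\min(K_1^2,K_3^2)$. Far enough along the sequence, the left side of (\ref{last}) has a local minimum at some $K_*\in(K_1,K_3)$. So $k_*=k+\epsilon K_*$ is a zero of $f'$. There are finitely many such zeros, and we may assume that $k_*$ is fixed. By Taylor's formula, the left side of (\ref{last}) equals
\[
\frac{f(k_*)-f_0}{c_1\epsilon^3}+\frac{f''(k_*)}{2c_1\epsilon}(K-K_*)^2+\frac{f'''(k_*)}{6c_1}(K-K_*)^3+o(1).
\]
Comparing the coefficients of $K^3$ gives $f'''(k_*)=0$. Comparing those of $K^2$ then gives $f''(k_*)/(2c_1\epsilon)\to1$. This is impossible, because $f''(k_*)$ is fixed and $\epsilon\to0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AFK} M. Aguero, D. J. Frantzeskakis and P. G. Kevrekidis, {\em Asymptotic reductions of two coupled (2+1)-dimensional nonlinear Schr\"odinger equations: application to Bose-Einstein condensates}, J. Phys. A, 39 (2006).

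\bibitem{AB} J. Albert and S. Bhattarai, {\em Existence and stability of a two-parameter family of solitary waves for an NLS-KdV system}, arXiv:1212.3902.

\bibitem{B} D. J. Benney, {\em A general theory for interactions between short and long waves}, Stud. Appl. Math., 56 (1977).

\bibitem{BGSS} F. B\'ethuel, P. Gravejat, J.-C. Saut and D. Smets, {\em On the Korteweg-de Vries long-wave approximation of the Gross-Pitaevskii equation I}, Int. Math. Res. Not. (2009), pp. 2700--2748.

\bibitem{CR} D. Chiron and F. Rousset, {\em The KdV/KP-I limit of the nonlinear Schr\"odinger equation}, SIAM J. Math. Anal., 42 (2010).

\bibitem{CL} A. J. Corcho and F. Linares, {\em Well-posedness for the Schr\"odinger-Korteweg-de Vries system}, Trans. Amer. Math. Soc., 359 (2007).

\bibitem{CGS} W. Craig, P. Guyenne and C. Sulem, {\em The surface signature of internal waves}, J. Fluid Mech., 710 (2012).

\bibitem{Da} C. M. Dafermos, {\em The second law of thermodynamics and stability}, Arch. Rational Mech. Anal., 70 (1979).

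\bibitem{DNS} B. Deconinck, N. V. Nguyen and B. L. Segal, {\em The interaction of long and short waves in dispersive media}, J. Phys. A, 49 (2016); arXiv:1604.04317.

\bibitem{DR} V. D. Djordjevic and L. G. Redekopp, {\em On two-dimensional packets of capillary-gravity waves}, J. Fluid Mech., 79 (1977).

\bibitem{DH} W.-P. D\"ull and M. He\ss, {\em Existence of long time solutions and validity of the nonlinear Schr\"odinger approximation for a quasilinear dispersive equation}, arXiv:1605.08704.

\bibitem{GLT} J. Giesselmann, C. Lattanzio and A. E. Tzavaras, {\em Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics}, Arch. Ration. Mech. Anal., 223 (2017).

\bibitem{HP} J. Hornick and D. E. Pelinovsky, {\em Bifurcations of solitary waves in a coupled system of long and short waves}, arXiv:2603.28531.

\bibitem{KSK} T. Kawahara, N. Sugimoto and T. Kakutani, {\em Nonlinear interaction between short and long capillary-gravity waves}, J. Phys. Soc. Japan, 39 (1975).

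\bibitem{LN} C. Liu and N. V. Nguyen, {\em On the (in)validity of the NLS-KdV system in the study of water waves}, arXiv:1604.08559.

\bibitem{NL} N. V. Nguyen and C. Liu, {\em Some models for the interaction of long and short waves in dispersive media: Part I, derivation}, Water Waves, 2 (2020).

\bibitem{S} G. Schneider, {\em Justification and failure of the nonlinear Schr\"odinger equation in case of non-trivial quadratic resonances}, J. Differential Equations, 216 (2005).

\bibitem{T} M. Tsutsumi, {\em Well-posedness of the Cauchy problem for a coupled Schr\"odinger-KdV equation}, GAKUTO Internat. Ser. Math. Sci. Appl., 2 (1993).

\end{thebibliography}

\end{document}
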